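\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\sx}{\mathsf x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Colliding vortices]{Blow-up at colliding vortex points for the Chern--Simons--Higgs equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern--Simons--Higgs equation, blow-up, energy identity, colliding vortices}

\begin{abstract}
We study non-topological solutions of the self-dual Chern--Simons--Higgs equation on a closed surface when the coupling $\lambda_n$ tends to infinity and the vortex points move with $n$. We prove the energy identity, and a pointwise estimate with bounded error, without any assumption on the motion. For fixed vortices, Li--Liu and Lee--Zhang showed that blow-up at a vortex produces either one singular bubble or a regular polygon of equal bubbles. We prove that this alternative persists if the colliding vortices have diameter $O(\lambda_n^{-1/2})$. It fails for every slower collision, provided the total flux is large enough. For freely moving vortices no relation between the masses is left: any numbers $b_i\ge4$ which add up to the total flux, and are not all equal to $4$, are the masses of regular bubbles at prescribed, possibly coinciding, points.
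\end{abstract}
\maketitle

\section{Introduction}

The Chern--Simons--Higgs model of Hong--Kim--Pac \cite{HKP} and Jackiw--Weinberg \cite{JW} is a planar gauge theory whose vortices carry electric charge as well as magnetic flux. For a particular sixth order potential its static minimizers solve a first order system. This system reduces to one equation for $v=\log|\phi|^2$, where $\phi$ is the Higgs field; see \cite{CY}. The zeros of $\phi$ are the vortex points, and their positions are free parameters.

Let $M$ be a closed connected Riemann surface with a conformal metric, and let $f(t)=e^t(1-e^t)$. We consider solutions of
\begin{equation}\label{eq:main}
\Delta v_n+\lambda_nf(v_n)=4\pi\sum_{j=1}^JN_j\delta_{p_{j,n}}\quad\text{in }M,\qquad\lambda_n\to\infty.
\end{equation}
The multiplicities $N_j>0$ are fixed real numbers with sum $\bar N$. The points $p_{j,n}$ are arbitrary. Put
\[
\e_n=\lambda_n^{-1/2},\qquad u_n=v_n+\log\lambda_n,\qquad
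\mu_n=\frac{\lambda_n}{2\pi}f(v_n)\,dA,\qquad \sigma_n=2\sum_jN_j\delta_{p_{j,n}}-\mu_n .
\]
The maximum principle gives $v_n\le0$, and integration gives $\mu_n(M)=2\bar N$. Let $\bar v_n$ be the mean of $v_n$. As in \cite{LL}, we assume that
\begin{equation}\label{eq:c}
c:=\lim_{n\to\infty}\lambda_ne^{\bar v_n}<\infty ,
\end{equation}
which excludes the topological solutions. The \emph{local mass} at $p$ is $\alpha(p)=\lim_{r\to0}\lim_n\mu_n(B_r(p))$, and $p$ is a \emph{blow-up point} if $\alpha(p)>0$. By the Brezis--Merle inequality \cite{BM}, these are the points near which the regular part of $v_n-\bar v_n$ is unbounded.

We write $|x-y|$ for the distance on $M$. A \emph{disc} is a sequence $\sx=(x_n,r_n)$ of centres and radii. Two discs are \emph{equivalent} if their radii are comparable and the distance between their centres is $O(r_n)$. A disc with $x_n\to p$ and $r_n\to0$ is a \emph{bubble} at $p$ if, in a conformal coordinate which is isometric at $p$,
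\begin{equation}\label{eq:rescale}
U_n(y)=u_n(x_n+r_ny)+2\log r_n
\end{equation}
converges in $C^2_{loc}$, outside a finite subset of $\C$, to a function $U$. Its \emph{mass} is
\[
b=\frac1{2\pi}\int_\C e^U(1-\kappa e^U)\,dy,\qquad\text{where }\kappa=\lim\e_n^2/r_n^2 .
\]
The bubble is \emph{regular} if $|x_n-p_{j,n}|/r_n\to\infty$ for all $j$, and \emph{singular} otherwise. A regular bubble has mass at least $4$.

For fixed vortices, following the work of Choe--Kim \cite{CK}, the picture is as follows.

\begin{thm}[\cite{LL,LZ}]\label{thm:old}
Suppose that the vortices do not depend on $n$. Let $p$ be a blow-up point, and let $N\ge0$ be the multiplicity at $p$. Then $c=0$, the local mass $\alpha(p)$ is the sum of the masses of the bubbles at $p$, and one of the following holds.
\begin{itemize}
\item[(i)] There is exactly one bubble at $p$. It is singular if $N>0$, and its mass is at least $4N+4$.
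\item[(ii)] $N>0$, there are $L\ge2$ bubbles at $p$, all of them are regular, and
\begin{equation}\label{eq:quad}
\sum_{i=1}^Lb_i^2=\Big(\sum_{i=1}^Lb_i\Big)^2-4N\sum_{i=1}^Lb_i .
\end{equation}
In fact $b_i=4N/(L-1)$ for all $i$, and the centres form asymptotically a regular polygon around the vortex.
\end{itemize}
\end{thm}

The last sentence is due to Lee and Zhang \cite{LZ}. They also constructed solutions of type (ii), and so answered the question in \cite{LL} on simple blow-up. The rest is the main theorem of Li and Liu \cite{LL}. The local masses $4NL/(L-1)$ had appeared in the planar problem in \cite{CKL}.

For the Liouville equation, collisions of sources are known to change the blow-up picture \cite{LT,LLTY,T}. For \eqref{eq:main}, colliding vortices were studied by Huang and Lin \cite{HL} in the topological case. We know of no such study of non-topological blow-up. We address two questions.
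\begin{itemize}
\item[(1)] Does the energy identity hold when the vortices move, and what replaces \eqref{eq:quad}?
\item[(2)] For exactly which motions does the alternative in Theorem \ref{thm:old} remain true?
\end{itemize}

For two discs with radii in $[\e_n,1]$ define, along a subsequence,
\[
\tau(\sx,\sx')=\lim_{n\to\infty}\frac{\log(|x_n-x_n'|+r_n+r_n')}{\log\e_n}\in[0,1],
\]
and write $\mathsf p_j=(p_{j,n},\e_n)$. Our first result makes no assumption on the vortices.

\begin{thm}\label{thm:A}
Assume \eqref{eq:main} and \eqref{eq:c}. Along a subsequence there are finitely many inequivalent bubbles $\sx_a=(x_{a,n},r_{a,n})$, $a\in\mathcal B$, with masses $b_a$, such that every bubble is equivalent to one of them and the following hold.
\begin{itemize}
\item[(1)] For every $p\in M$, $\alpha(p)$ is the sum of the masses of the bubbles at $p$. If $c=0$, then $\sum_ab_a=2\bar N$.
\item[(2)] There are finitely many further discs $\sx_a$, $a\in\mathcal B'$, and numbers $m_{a,n}\ge0$, tending to $b_a$ for $a\in\mathcal B$ and to $0$ for $a\in\mathcal B'$, such that uniformly on $M$
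\[
v_n(x)=\bar v_n+2\sum_jN_j\log|x-p_{j,n}|-\sum_{a\in\mathcal B\cup\mathcal B'}m_{a,n}\log(|x-x_{a,n}|+r_{a,n})+O(1).
\]
\item[(3)] Among all discs with radii in $[\e_n,1]$, every bubble maximizes
\[
\mathcal H(\sx)=\sum_{a\in\mathcal B}b_a\tau(\sx,\sx_a)-2\sum_jN_j\tau(\sx,\mathsf p_j)+2-2\tau(\sx,\sx).
\]
\item[(4)] Let $\sx_a$ be regular, and let $\rho_n$ be the distance from its centre to the nearest vortex or centre of another regular bubble. If $\rho_n\to0$, then $\sigma_n$, rescaled by $\rho_n$ around $x_{a,n}$, converges to a finite sum $-b_a\delta_0+\sum_kq_k\delta_{z_k}$ with $\sum_kq_k/z_k=0$.
\end{itemize}
\end{thm}

By (3), the masses satisfy linear equations whose coefficients are the rates of collision. These equations and the balance condition (4) take the place of \eqref{eq:quad}. Proposition \ref{prop:glue} gives a converse for regular bubbles of mass greater than $4$: if the maximum in (3) is strict and the equilibrium in (4) is isolated, then the configuration is realized by solutions.

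The second result determines the range of Theorem \ref{thm:old}.

\begin{thm}\label{thm:B}
Let $p\in M$, and suppose that each vortex either tends to $p$ or stays away from it. Let $N$ be the total multiplicity of the vortices tending to $p$, and let $d_n$ be the diameter of this group.
\begin{itemize}
\item[(1)] Suppose that $d_n=O(\e_n)$, that \eqref{eq:c} holds, and that $p$ is a blow-up point. Then all conclusions of Theorem \ref{thm:old} hold, with the lower bound in (i) replaced by $b>2N+2$. If $d_n=o(\e_n)$, the bound $b\ge4N+4$ holds too.
\item[(2)] Suppose that $d_n/\e_n\to\infty$ and $\bar N>N+1$. Let $p_{1,n}$ belong to the group. Pass to a subsequence along which the points $(p_{j,n}-p_{1,n})/d_n$ of the group converge, to distinct limits $a_1,\dots,a_K$ with total multiplicities $\hat N_1,\dots,\hat N_K$. Let $L\ge1$ be such that $b:=2\bar N/L>4$ and
\begin{equation}\label{eq:nonres}
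\frac{4\hat N_k}b\notin\{0,\dots,L-1\}\ \ \text{for all }k,\qquad \frac{4N}b\notin\{L-1,\dots,2L-2\}.
\end{equation}
Then for large $n$ there are solutions of \eqref{eq:main} with $c=0$ and exactly $L$ bubbles. These are regular, have mass $b$, and are centred at $p_{1,n}+d_n(z_i+o(1))$, where
\begin{equation}\label{eq:st}
\sum_{k=1}^K\frac{2\hat N_k}{z_i-a_k}=\sum_{l\ne i}\frac b{z_i-z_l},\qquad i=1,\dots,L.
\end{equation}
\end{itemize}
\end{thm}

The solutions in (2) satisfy neither (i) nor (ii), and \eqref{eq:nonres} always holds for $L=1$. Therefore, if $\bar N>\max\{2,N+1\}$:
\begin{center}
\emph{the alternative (i)--(ii) holds for all solutions if and only if $\sqrt{\lambda_n}\,d_n$ is bounded.}
\end{center}
The condition $\bar N>N+1$ is natural, since by (1) it is needed for any blow-up at $p$ when $d_n=O(\e_n)$. The bound $2N+2$ is optimal for $N\ge1$; see Remark \ref{rem:sharp}.

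For example, let two simple vortices collide with $d_n/\e_n\to\infty$, and let $\bar N>3$. Then (2) gives $L$ bubbles for every $L<\bar N/2$, except when $(L,\bar N)=(2,8)$. Up to an affine map, the $z_i$ are the zeros of the Jacobi polynomial of degree $L$ with both parameters equal to $-1-4/b$. In contrast, a fixed double vortex carries at most three bubbles.

If the motion of the vortices may be chosen, even the equality of the masses is lost.

\begin{thm}\label{thm:C}
Let $\bar N$ be an integer, and let $\bar x_1,\dots,\bar x_L\in M$ be any points, not necessarily distinct. Let $b_1,\dots,b_L\ge4$ be real numbers, not all equal to $4$, with $\sum b_i=2\bar N$. For every sequence $\lambda_n\to\infty$ and all large $n$, there are $\bar N$ distinct simple vortices and a solution of \eqref{eq:main} with the following property. We have $c=0$, there are exactly $L$ bubbles, and the $i$-th one is a regular bubble at $\bar x_i$ of mass $b_i$.
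\end{thm}

When $c=0$ and all bubbles are regular, the conditions $b_i\ge4$ and $\sum b_i=2\bar N$ are necessary by Theorem \ref{thm:A}. So Theorem \ref{thm:C} determines all possible lists of masses, apart from the list $(4,\dots,4)$. By placing one more bubble elsewhere, we see that every finite list of numbers $\ge4$ occurs at a given point. Also, two bubbles can meet at one point for every integer $\bar N\ge5$.

We comment on the proofs. Bubbling discs are selected as in \cite{LS,LL}, but the vortices are put into the selected set from the start. In the necks we use the concavity of circular means in place of Pohozaev identities. This needs no lower bound on the slope, and no such bound is available when vortices collide. The comparison of heights which gives equal masses, and the derivation of the polygon from the balance condition, are ideas of \cite{LZ}. Regular bubbles at separated points were glued by Lin and Yan \cite{LY}. Our gluing is a fixed point argument which treats all scales at once. Its reduced equations are holomorphic, so that every isolated solution has nonzero degree.

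We construct only solutions with $c=0$ whose bubbles are all regular. The following is left open.

\medskip
\noindent\textbf{Question.} Which configurations with singular bubbles, or with $c>0$, occur when vortices collide? On which surfaces does Theorem \ref{thm:C} hold for the list $(4,\dots,4)$?
\medskip

Section \ref{sec:lem} contains the selection of bubbles, the energy identity, and two lemmas needed for the constructions. The theorems are proved in Section \ref{sec:proof}.

\section{Some basic lemmas}\label{sec:lem}

We pass to subsequences freely and usually omit the index $n$. The constants $C,c_0>0$ do not depend on $n$, and $A\asymp B$ means $C^{-1}\le A/B\le C$. Near a point $p$ we use a coordinate $z$ with $z(p)=0$ in which the metric is $h|dz|^2$ and $h(0)=1$. For points tending to $p$, the ratio of Euclidean to geodesic distance tends to $1$, and we use the same notation for both.

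Let $\Gamma$ be the Green function of mean zero with $\Delta_x\Gamma(x,x')=2\pi(\delta_{x'}-|M|^{-1})$. In a conformal chart it differs from the Euclidean $\log|z-z'|$ by a smooth function. Writing $\Gamma\nu=\int\Gamma(\cdot,x')\,d\nu(x')$, we have
\begin{equation}\label{eq:green}
v=\bar v+\Gamma\sigma .
\end{equation}

The first lemma extends \cite[Proposition 4.1]{CK} to moving vortices.

\begin{lem}\label{lem:gap}
We have $v\le-c_0$. In particular $d\mu\asymp e^u\,dA$, $e^u\le\e^{-2}$ and $\int e^u\le C$.
\end{lem}

\begin{proof}
Since $\mu$ has bounded mass and density at most $\e^{-2}$, we have $|\nabla\Gamma\mu|\le C/\e$. By \eqref{eq:green}, the function
\[
v(x)+2\sum_jN_j\log(1+\e/|x-p_j|)
\]
is $C/\e$-Lipschitz. It is bounded above, because $v\le0$ and every point lies within $C\e$ of a point whose distance to all vortices is at least $\e$. Hence $\{v\ge-1\}$ stays at distance $c_0\e$ from the vortices, and each point of $\{v=-1\}$ is the centre of a ball of radius $\asymp\e$ with $\mu$-mass at least $c_0$. So $\{v=-1\}$ is covered by a bounded number of balls of radius $\e$.

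Suppose that $v(x_n)\to0$. Away from the limits of the rescaled vortices, $v(x_n+\e y)$ converges to a solution $V\le0$ of $\Delta V+f(V)=0$ with $V(0)=0$. The strong maximum principle gives $V\equiv0$. Thus the distance from $x_n$ to $\{v=-1\}$ is much larger than $\e$, and the covering balls are seen from $x_n$ under a total angle $o(1)$. On the geodesic rays of a fixed small length which miss them, $v>-1$. These rays fill a set of area at least $c_0$. This is impossible, since $\bar v\to-\infty$ and $\|v-\bar v\|_{L^1}\le C$.
\end{proof}

We use the standard Pohozaev identity for entire solutions; see \cite{CK,CKL}. Suppose that $q,\kappa\ge0$, that $\Delta U+e^U(1-\kappa e^U)=2\pi q\delta_0$ in $\C$, and that $\sup\kappa e^U<1$ and $\int e^U<\infty$. Then the mass $b$ of $U$ satisfies
\begin{equation}\label{eq:poh}
b(b-2q)=4b+\frac\kappa\pi\int_\C e^{2U}.
\end{equation}

\begin{prop}\label{prop:select}
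There is a finite set $\Sigma$, consisting of the vortices and the centres of regular bubbles $(x_i,s_i)$, such that $\e\le s_i=o(\dist(x_i,\Sigma\setminus\{x_i\}))$ and
\begin{equation}\label{eq:select}
e^{u(x)}\le C\dist(x,\Sigma)^{-2},\qquad|\nabla u(x)|\le C\dist(x,\Sigma)^{-1}.
\end{equation}
The masses satisfy $b_i\ge4$, and $s_i\asymp\e$ if $b_i>4$.
\end{prop}

\begin{proof}
Start with the set of vortices. If $e^{u/2}\dist(\cdot,\Sigma)$ is unbounded, let $x$ be a maximum point and put $s=e^{-u(x)/2}\ge\e$. Then $\dist(x,\Sigma)/s\to\infty$. The rescaling \eqref{eq:rescale} around $(x,s)$ satisfies $U_n(0)=0$ and $U_n\le o(1)$ on compact sets, so it converges in $C^2_{loc}(\C)$. The assertions on its mass follow from \eqref{eq:poh} with $q=0$.

If $(x_i,s_i)$ was selected earlier, then $e^{u/2}\dist(\cdot,\Sigma)$ is bounded within distance $O(s_i)$ of $x_i$. Hence $|x-x_i|/s_i\to\infty$. We add $x$ to $\Sigma$ and repeat. Each step uses mass at least $4$, so the process stops, and this gives the first estimate.

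For the second, differentiate \eqref{eq:green}. On the ball of radius $\frac12\dist(x,\Sigma)$ around $x$ use the first estimate, and outside it use the bound on the total mass.
\end{proof}

Let $(x,r)$ be any disc with $r\to0$, and let $Z\subset\C$ be the set of limits of the rescaled points of $\Sigma$. The \emph{charge} at $z\in Z$ is
\[
q_z=\lim_{\theta\to0}\lim_{n\to\infty}\sigma\big(B_{\theta r}(x+rz)\big).
\]

\begin{lem}\label{lem:charge}
Either $U_n\to-\infty$ locally uniformly in $\C\setminus Z$, or $(x,r)$ is a bubble. In the second case $r\ge c_0\e$, the limit solves $\Delta U+e^U(1-\kappa e^U)=2\pi\sum q_z\delta_z$, and
\[
q_z>-2\quad(z\in Z),\qquad\sum_{z\in Z}q_z-b<-2 .
\]
Similarly, if $c=0$, then $u\to-\infty$ away from the limit points of $\Sigma$. If $c>0$, then $u$ converges there, and $2N-\alpha(p)>-2$ for every $p$, where $N$ is the total multiplicity of the vortices tending to $p$.
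\end{lem}

\begin{proof}
The alternative follows from \eqref{eq:select} and elliptic estimates, and $r\ge c_0\e$ follows from $e^u\le\e^{-2}$. By \eqref{eq:green}, $\nabla U_n$ is bounded in $L^{3/2}_{loc}(\C)$, so the equation passes to the limit.

Let $\bar U(t)$ be the mean of $U$ on the circle $|y-z|=e^t$. For $t$ near $-\infty$ we have $\bar U'\le q_z$, so $\bar U\ge q_zt-C$. By Jensen's inequality $e^{\bar U+2t}$ is integrable, and hence $q_z>-2$. On large circles $\bar U'\ge\sum q_z-b$, and the same argument gives the second inequality. The last assertions follow in the same way, since $u-\log(\lambda e^{\bar v})=\Gamma\sigma$ is locally bounded away from the limit points of $\Sigma$.
\end{proof}

\begin{lem}\label{lem:pot}
Let $\nu\ge0$ have bounded mass and density at most $C|x'-x_0|^{-2}$, and suppose that $\int|\log(|x'-x_0|/r)|\,d\nu(x')\le C$. Then, uniformly on $M$,
\[
\Gamma\nu(x)=\nu(M)\log(|x-x_0|+r)+O(1).
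\]
\end{lem}

\begin{proof}
Put $\delta=|x-x_0|$. If $|x-x'|\ge\delta/2$, then $|x-x'|\asymp\delta+|x'-x_0|$. On the remaining ball the density is at most $C\delta^{-2}$. Hence $\Gamma\nu(x)=\int\log(\delta+|x'-x_0|)\,d\nu(x')+O(1)$. The integrand differs from $\log(\delta+r)$ by at most $|\log(|x'-x_0|/r)|$.
\end{proof}

Next we arrange $\Sigma$ in a tree. We may assume that the ratio of any two of the numbers $1$, $\e$ and $|w-w'|+\e$, with $w,w'\in\Sigma$, has a limit in $[0,\infty]$. For nonempty $A\subset\Sigma$ choose $z_A\in A$ and put
\[
r_A=\diam A+\e,\qquad D_A=\min\{1,\dist(A,\Sigma\setminus A)\}.
\]
We call $A$ a \emph{cluster} if $r_A=o(D_A)$. Two clusters are nested or disjoint. The minimal clusters are the classes of the relation $|w-w'|=O(\e)$; in particular each $\{x_i\}$ is one. The maximal clusters are the classes of the relation $|w-w'|\to0$. A cluster $A$ which is not minimal is the union of at least two \emph{children} $A'$. These are the classes of $|w-w'|=o(r_A)$ in $A$, and they satisfy $D_{A'}\asymp r_A$.

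\begin{prop}\label{prop:energy}
There are finitely many inequivalent bubbles, with centres in $\Sigma$ and radii at least $\e$, such that every bubble is equivalent to one of them. Parts (1) and (2) of Theorem \ref{thm:A} hold, and all discs in (2) have centres in $\Sigma$ and radii in $[\e,1]$.

For any disc $(x,r)$ with $r\to0$, the charge $q_z$ is twice the multiplicity of the vortices which tend to $z$ after rescaling, minus the masses of the bubbles of radius $o(r)$ which tend to $z$.
\end{prop}

\begin{proof}
Fix a large $R$. The \emph{neck} of a cluster $A$ is the annulus $Rr_A<|z-z_A|<D_A/R$. Its \emph{body} is $B_{Rr_A}(z_A)$ with the balls $B_{D_{A'}/R}(z_{A'})$ of its children removed. The necks, the bodies and the remaining outer region form a partition of $M$. We call the restrictions of $\mu$ to these sets \emph{pieces}.

\step{Step 1.} We attach to each piece $\nu$ a disc $(x_\nu,r_\nu)$ for which Lemma \ref{lem:pot} applies. We also show that either $\nu(M)\to0$, or for some fixed $\eta>0$
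\begin{equation}\label{eq:dom}
\frac{d\nu}{dA}(x)\le Cr_\nu^{-2}s^{-2}\min\{s^\eta,s^{-\eta}\},\qquad s=|x-x_\nu|/r_\nu .
\end{equation}

On the body of $A$ the density is at most $Cr_A^{-2}$. This follows from $e^u\le\e^{-2}$ if $A$ is minimal, and from \eqref{eq:select} otherwise. So we take the disc $(z_A,r_A)$. On the outer region the density is bounded, and we take $r_\nu=1$.

On the neck of $A$, let $\varphi(t)$ be the mean of $u+2t$ on the circle $|z-z_A|=e^t$. By \eqref{eq:select}, $u$ has bounded oscillation on these circles and $\varphi\le C$. With Lemma \ref{lem:gap} this gives
\[
-\varphi''\asymp e^{\varphi}.
\]
Let $t_0$ be a maximum point of $\varphi$ on the closed interval corresponding to the neck, and put $\omega=e^{\varphi(t_0)/2}\le C$.

Suppose that $t_1=t_0+1/\omega$ lies in this interval. If $\varphi(t_1)\le\varphi(t_0)-1$, concavity gives $\varphi'(t_1)\le-\omega$. Otherwise $-\varphi''\ge c_0\omega^2$ on $[t_0,t_1]$, so that $\varphi'(t_1)\le-c_0\omega$. The same argument applies to the left of $t_0$. By concavity,
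\[
e^{\varphi(t)}\le C\omega^2e^{-c_0\omega|t-t_0|}
\]
on the whole interval. Thus the mass of the neck is at most $C\omega$, and $\int|t-t_0|e^{\varphi}dt\le C$. We take the disc $(z_A,e^{t_0})$. If $\omega\to0$, then $\nu(M)\to0$. Otherwise \eqref{eq:dom} holds.

\step{Step 2.} Call a piece \emph{essential} if its mass has a positive limit. By \eqref{eq:dom}, the density of an essential piece, rescaled to its own disc, is dominated by a fixed integrable function. If $r_\nu\to0$, this disc is a bubble, by Lemma \ref{lem:charge} and dominated convergence. If $r_\nu\asymp1$, the piece produces no atom, and for the same reason $c>0$.

Now rescale to an arbitrary bubble. The essential pieces whose discs are equivalent to it are tight and uniformly integrable. Every other essential piece either concentrates at a point or tends to zero on compact sets. Hence the mass of the bubble is the sum of the limiting masses of the equivalent essential pieces. In particular there is at least one such piece.

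This proves that the list of bubbles is finite. It also proves part (1) and the formula for the charges. For part (2), apply Lemma \ref{lem:pot} to each piece in \eqref{eq:green}. Merge the terms with equivalent discs, and absorb those with $r_\nu\asymp1$ into $O(1)$.
\end{proof}

We note a consequence. If $(x_i,r)$ is a bubble and no vortex lies at distance $o(r)$ from $x_i$, then
\begin{equation}\label{eq:unique}
r\asymp s_i .
\end{equation}
Indeed, $r=o(s_i)$ gives $U_n\to-\infty$, while $s_i=o(r)$ gives $q_0\le-b_i<-2$. In particular, the regular bubbles are exactly the $(x_i,s_i)$.

The constructions need two more lemmas. We recall the following facts from \cite{CFL,CKL}; they are collected in \cite[Section 2.3]{LZ}. For every $b>4$ there is a unique radial solution $V_b<0$ of $\Delta V+f(V)=0$ in $\C$ with mass $b$. It depends smoothly on $b$, and $V_b(0)\to-\infty$ as $b\downarrow4$. Locally uniformly in $b$,
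\[
V_b=-b\log(1+|y|)+O(1),\qquad|\nabla V_b|\le C(1+|y|)^{-1}.
\]
The bounded solutions of $\Delta\phi+f'(V_b)\phi=0$ are spanned by $\partial_1V_b$ and $\partial_2V_b$. We identify $\C\cup\{\infty\}$ with $S^2$.

\begin{lem}\label{lem:lin}
Let $b$ range over a compact subset of $(4,\infty)$, let $V=V_b$, and let $|g|\le(1+|y|)^{-3}$. There are unique $\phi\in C(S^2)$ and $k\in\R^2$ such that
\[
\Delta\phi+f'(V)\phi+g=e^V\,k\cdot\nabla V\ \text{ in }\C,\qquad\int e^V\phi\nabla V=0 .
\]
We have $k=0$ if and only if $\int g\nabla V=0$. The function $\phi$ is linear in $g$ and lies in a fixed compact subset of $C(S^2)$. It depends continuously on $b$, and on $g$ with respect to convergence almost everywhere.
\end{lem}

\begin{proof}
Multiply the equation by $(1+|y|^2)^2/4$ and view it on $S^2$. The potential is bounded because $b>4$, and the term containing $g$ is dominated by a fixed function in $L^{3/2}(S^2)$. The operator $W^{2,3/2}(S^2)\to L^{3/2}(S^2)$ is formally self-adjoint and Fredholm, with kernel spanned by $\partial_1V$ and $\partial_2V$. The lemma follows from the Fredholm alternative and the compact embedding $W^{2,3/2}(S^2)\subset C(S^2)$.
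\end{proof}

The last lemma concerns the electrostatic problem of Heine and Stieltjes \cite[Sections 6.7--6.8]{Sz}. We include a proof for the weights that we need.

\begin{lem}\label{lem:st}
Let $a_1,\dots,a_K\in\C$ be distinct, with $K\ge2$. Let $\nu_k\in\C\setminus\{0,\dots,L-1\}$ satisfy $\sum\nu_k\notin\{L-1,\dots,2L-2\}$. Then the system
\[
\sum_k\frac{\nu_k}{z_i-a_k}-\sum_{l\ne i}\frac2{z_i-z_l}=0,\qquad i=1,\dots,L,
\]
has a finite and nonempty set of solutions with the $z_i$ distinct from each other and from the $a_k$.
\end{lem}

\begin{proof}
Take a sequence of solutions whose parameters $(a,\nu)$ converge to admissible ones. Suppose that exactly $m\ge1$ of the $z_i$ tend to $a_k$. Multiplying their equations by $z_i-a_k$ and adding, we get $m\nu_k=m(m-1)$ in the limit, which is excluded. If $m\ge2$ of them tend to another finite point, we get $m(m-1)=0$ in the same way. If exactly $m\ge1$ tend to infinity, we multiply by $z_i$ and get $\sum\nu_k=2L-m-1$, which is also excluded.

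So the solution set is compact, locally uniformly in the parameters. Being analytic, it is finite. The admissible parameters form the complement of a complex hypersurface, which is connected. Hence the Brouwer degree of the system does not depend on them.

For real $a_1<\dots<a_K$ and $\nu_k=-1$, we obtain a solution by maximizing $\prod_{i,k}|z_i-a_k|\prod_{i<l}|z_i-z_l|^2$ over $(a_1,a_2)^L$. Isolated zeros of holomorphic maps have positive degree, so the degree is not zero.
\end{proof}

\section{Proof of theorems}\label{sec:proof}

We begin with two propositions. The first describes the position of the regular bubbles, and the second constructs solutions.

\begin{prop}\label{prop:balance}
Let $A$ be a cluster which has a child $\{x_i\}$, and rescale to the disc $(z_A,r_A)$. Let $z_i\in Z$ be the limit of $x_i$. Then $U_n\to-\infty$, the measure $\sigma$ converges to $\sum_{z\in Z}q_z\delta_z$, and
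\begin{equation}\label{eq:balance}
q_{z_i}=-b_i,\qquad\sum_{z\in Z\setminus\{z_i\}}\frac{q_z}{z_i-z}=0 .
\end{equation}
All children of $A$ of the form $\{x_l\}$ have the same mass. Moreover, a cluster which contains no vortex is a single point.
\end{prop}

\begin{proof}
Proposition \ref{prop:energy} and \eqref{eq:unique} give $q_{z_i}=-b_i\le-4$. By Lemma \ref{lem:charge}, $U_n\to-\infty$ in $\C\setminus Z$. Hence $\sigma$ converges as stated, and \eqref{eq:green} gives
\[
2\partial_yU_n\to\sum_{z\in Z}\frac{q_z}{y-z}\quad\text{locally uniformly in }\C\setminus Z .
\]
Let $h_n$ be the rescaled conformal factor, and let $G_n=e^{U_n}-\frac12\e^2r_A^{-2}e^{2U_n}$. On a small ball $B$ around $z_i$ the equation gives
\[
\partial_{\bar y}(\partial_yU_n)^2=-\tfrac12h_n\partial_yG_n .
\]
We have $0\le G_n\le e^{U_n}$ and $|\nabla h_n|\le Cr_A$. Integration by parts therefore yields $\oint_{\partial B}(\partial_yU_n)^2dy\to0$. So the residue of $(\sum q_z/(y-z))^2$ at $z_i$ vanishes, which is \eqref{eq:balance}.

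Let $\varphi(t)$ be the mean of $u+2t$ on $|z-x_i|=e^t$, and fix a small $\theta$. Then $\varphi(\log s_i)=O(1)$, and $\varphi'(t)=2-\mu(B_{e^t}(x_i))$ tends to $2-b_i$ whenever $s_i\ll e^t\le\theta r_A$. Thus
\[
\varphi(\log\theta r_A)=-(b_i-2+o(1))\log(r_A/s_i).
\]
If $\{x_l\}$ is another child, the corresponding value differs from this one by $O(1)$, by \eqref{eq:select}. Hence
\[
(b_i-2+o(1))\log(r_A/s_i)=(b_l-2+o(1))\log(r_A/s_l).
\]
If $b_i>b_l\ge4$, then $s_i\le C\e\le Cs_l$, and this equality is impossible.

Finally, suppose that some cluster with at least two points contains no vortex, and take a smallest one. All its children are single points $\{x_i\}$. Multiplying the second equation in \eqref{eq:balance} by $b_iz_i$ and adding, we get $\sum_{i<l}b_ib_l=0$, a contradiction.
\end{proof}

For the construction, let $\lambda_n$ and convergent sequences of vortices be given. Let $x_1,\dots,x_L$ be convergent sequences of points, distinct from each other and from the vortices. Let $b_1^0,\dots,b_L^0>4$ have sum $2\bar N$. Let $d=d_n$ be a reference scale with $\ell:=\log(d/\e)\to\infty$, of one of two kinds.
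\begin{itemize}
\item[(a)] $d=1$. In this case all vortices are called \emph{inner}.
\item[(b)] $d\to0$. The $x_i$ and some vortices, called \emph{inner}, tend to a point $p$ and have mutual distances $O(d)$. The other vortices stay away from $p$, and $\bar N>N+1$.
\end{itemize}
In both cases $N$ is the total inner multiplicity. Let $S$ consist of the $x_i$ and the inner vortices, and let $\rho_i=\dist(x_i,S\setminus\{x_i\})$. Along a subsequence define, for $w,w'\in S$ and $t\in[0,1]$,
\begin{gather*}
\tau(w,w')=\lim\frac1\ell\log\frac d{|w-w'|+\e},\\
H(w,t)=\sum_lb^0_l\min\{t,\tau(w,x_l)\}-2\sum_{j\text{ inner}}N_j\min\{t,\tau(w,p_j)\}+2-2t .
\end{gather*}
In case (a), $H(w,t)$ is the value of $\mathcal H$ on the disc $(w,\e^t)$.

For $\xi\in\C^L$ with $|\xi|<1/4$, put $x_i^\xi=x_i+\rho_i\xi_i$ and
\[
F_i(\xi)=\lim\rho_i\Big(\sum_j\frac{2N_j}{x_i^\xi-p_j}-\sum_{l\ne i}\frac{b_l^0}{x_i^\xi-x_l^\xi}\Big).
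\]
Here the sums run over the points which have the same limit as $x_i$. The map $F=(F_1,\dots,F_L)$ is holomorphic, and the convergence is locally uniform.

\begin{prop}\label{prop:glue}
Assume the following.
\begin{itemize}
\item[(H1)] $\rho_i\to0$, and $\tau(x_i,w)<1$ for all $w\in S\setminus\{x_i\}$.
\item[(H2)] The maximum $\beta$ of $H$ on $S\times[0,1]$ is attained exactly at the $L$ points $(x_i,1)$.
\item[(H3)] $\xi=0$ is an isolated zero of $F$.
\end{itemize}
Then for large $n$ there are solutions of \eqref{eq:main} with $c=0$ whose bubbles are exactly the discs $(x_i+o(\rho_i),\e)$. The rescaled solutions converge to $V_{b_i^0}$ there.
\end{prop}

\begin{proof}
Fix $\theta<1/10$ such that $0$ is the only zero of $F$ in $\{|\xi|\le\theta\}$. By (H1) and (H2) there is $\eta>0$ such that
\begin{equation}\label{eq:strict}
H(w,t)\le\beta-4\eta\quad\text{if $w$ is a vortex, or if }w=x_i\text{ and }t\le\max_{w'\ne x_i}\tau(x_i,w').
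\end{equation}
In case (b) we also require $\eta<\bar N-N-1$.

For $|\xi|\le\theta$, let $B_i$ be the coordinate ball of radius $\rho_i/4$ around $x_i^\xi$. The substitution $z=x_i^\xi+\e h(x_i^\xi)^{-1/2}y$ identifies $B_i$ with $\{|y|<R_i\}$. We have $R_i\asymp\rho_i/\e\to\infty$ and $\e R_i\to0$. Also $\lambda\,dA=h_i\,dy$, with $h_i=1+O(\e|y|)$.

Let $\mathbb D$ be the unit disc. The unknowns are $\xi$ and
\[
X=(b,\gamma,\phi,E,\psi)\in\R^L\times\R\times C(S^2)^L\times C^1(\overline{\mathbb D})^L\times C(M).
\]
We take $X$ in the closed convex set $\mathcal X$ defined by
\[
|b-b^0|+|\gamma-\beta|\le\eta',\quad\|\phi_i\|_\infty\le(\e/\rho_i)^{3/4},\quad E_i(0)=0,\quad\|E_i\|_{C^{1,1/2}}\le C_*,\quad\psi\ge-1 .
\]
The small constant $\eta'$ and the large constant $C_*$ will be fixed independently of $n$. All error terms below are uniform in $(X,\xi)$, and the constants multiplying $\eta'$ do not depend on $C_*$.

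Put $\Gamma_d=\Gamma-\log d$ and $V_i=V_{b_i}$, and define
\begin{gather*}
W_i(y)=V_i(y)+\phi_i(y)+E_i(y/R_i),\qquad\mu_i=\frac\lambda{2\pi}f(W_i)1_{B_i}\,dA,\qquad m_i=\mu_i(M),\\
v=-\gamma\ell+2\sum_{j\text{ inner}}N_j\Gamma_d(\cdot,p_j)+2\sum_{j\text{ other}}N_j\Gamma(\cdot,p_j)-\sum_i\Gamma_d\mu_i-\psi,\\
\mu_0=\frac\lambda{2\pi}f(v)1_{M\setminus\bigcup B_i}\,dA .
\end{gather*}
For large $n$ we have $W_i\le-c_0$ on $B_i$, so that $\mu_i\ge0$ for $i\ge1$. We now define a new point $X^*=(b^*,\gamma^*,\phi^*,E^*,\psi^*)$ of $\mathcal X$.

\step{Step 1. The cores.} Let
\[
g_i=1_{\{|y|<R_i\}}h_if(W_i)-f(V_i)-f'(V_i)\phi_i .
\]
For $|y|\ge R_i$ we have $g_i=O(|y|^{-4})$. For $|y|<R_i$, Taylor's formula gives
\[
g_i=f'(V_i)\frac{\nabla E_i(0)\cdot y}{R_i}+O\Big(\frac{|y/R_i|^{3/2}+R_i^{-3/2}+\e|y|}{(1+|y|)^4}\Big).
\]
Hence $|g_i|\le CR_i^{-1}(1+|y|)^{-3}$ and $m_i=b_i+o(1)$. Since $\int y_k\,\partial_lf(V_i)=-2\pi b_i\delta_{kl}$, we also get
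\begin{equation}\label{eq:proj}
R_i\int g_i\nabla V_i=-2\pi b_i\nabla E_i(0)+o(1).
\end{equation}
Let $\phi_i^*$ be the solution given by Lemma \ref{lem:lin} for $g_i$. Then $\|\phi_i^*\|_\infty\le C/R_i\le(\e/\rho_i)^{3/4}$ for large $n$. Lemma \ref{lem:pot} gives
\begin{equation}\label{eq:corepot}
\Gamma_d\mu_i(x)=m_i\log\frac{|x-x_i^\xi|+\e}d+O(1).
\end{equation}

\step{Step 2. The exterior.} Let $x\notin\bigcup B_i$, so that $|x-x_i^\xi|\asymp|x-x_i|\ge\rho_i/10$ for all $i$. Let $w\in S$ be nearest to $x$, and put $r=|x-w|+\e$ and $t=\ell^{-1}\log^+(d/r)$. For $w'\in S$ we have $|x-w'|+\e\asymp r+|w-w'|$, and so
\[
\log\frac{|x-w'|+\e}d=-\ell\min\{t,\tau(w,w')\}+\log^+\frac rd+o(\ell).
\]
Together with \eqref{eq:corepot} and $\psi\ge-1$, this yields
\[
v(x)+2\log\frac r\e\le\ell\big(H(w,t)-\beta+C\eta'+o(1)\big)-\Big(\sum_im_i-2N-2\Big)\log^+\frac rd .
\]
If $w=x_i$, then $t\le\max_{w'\ne x_i}\tau(x_i,w')+o(1)$, so \eqref{eq:strict} applies up to $o(1)$. In case (a) the last term is bounded. In case (b) the factor $\sum m_i-2N-2$ is at least $\eta$ if $\eta'$ is small. Thus, for small $\eta'$ and large $n$,
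\begin{equation}\label{eq:tail}
\lambda e^{v(x)}\le e^{-2\eta\ell}r^{-2}(1+r/d)^{-\eta}.
\end{equation}
In particular $\mu_0\ge0$ and $\mu_0(M)\le C\ell e^{-2\eta\ell}=o(1)$.

Put $\psi^*=\Gamma_d\mu_0$. From \eqref{eq:tail} and $\log^+(d/s)\le\ell+\log^+(\e/s)$ we get $\psi^*\ge-C\ell^2e^{-2\eta\ell}\ge-1$. The last factor in \eqref{eq:tail} gives $\psi^*(x_i^\xi)\le C\ell e^{-2\eta\ell}$. So $\psi^*(x_i^\xi)=o(1)$.

\step{Step 3. The field acting on a core.} Put $v^*=v+\psi-\psi^*$. With the Euclidean logarithm, define
\[
\Phi_i(z)=v^*(z)+\int\log|z-z'|\,d\mu_i(z'),\qquad E_i^*(\zeta)=\Phi_i(x_i^\xi+\tfrac14\rho_i\zeta)-\Phi_i(x_i^\xi).
\]
The vortices and the balls $B_l$, $l\ne i$, are at distance at least $\rho_i/4$ from $B_i$, and $m_l\le b^0_l+1$. The measure $\mu_0$ has mass $o(1)$, and its density is $o(\rho_i^{-2})$ within distance $\rho_i/4$ of $B_i$. The regular part of $\Gamma$ contributes $O(\rho_i)$ to $E_i^*$.

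It follows that $\|E_i^*\|_{C^{1,1/2}}\le C_1+o(1)$, with $C_1$ independent of $C_*$. We take $C_*=C_1+1$. Each $\mu_l$ concentrates at $x_l^\xi$ on the scale $\e=o(\rho_i)$. Identifying $\R^2$ with $\C$, we therefore have
\begin{equation}\label{eq:force}
4\nabla E_i^*(0)=\overline{F_i(\xi)}+O(|b-b^0|)+o(1).
\end{equation}

\step{Step 4. The masses.} By \eqref{eq:corepot}, Step 2 and the equality $H(x_i,1)=\beta$,
\begin{align*}
e_i&:=\frac{v^*(x_i^\xi)-W_i(0)}\ell=\sum_l\tau(x_i,x_l)(b_l-b_l^0)-(\gamma-\beta)+o(1),\\
e_0&:=\sum_lm_l+\mu_0(M)-2\bar N=\sum_l(b_l-b_l^0)+o(1).
\end{align*}
For each $t\in(0,1)$, the relation $\tau(x_i,x_l)>t$ is an equivalence relation, so its indicator matrix is positive semidefinite. By (H1) this matrix is the identity for $t$ near $1$. Integrating in $t$, we see that the matrix $(\tau(x_i,x_l))$ is positive definite.

Hence the linear map $\Lambda$ acting on $(b-b^0,\gamma-\beta)$ in the formulas above is invertible. Put
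\[
(b^*,\gamma^*)=(b,\gamma)-\Lambda^{-1}(e_1,\dots,e_L,e_0)=(b^0,\beta)+o(1).
\]

\step{Step 5. The degree argument.} For each large $n$, the map $T(X,\xi)=X^*$ takes values in $\mathcal X$. The densities of $\mu_0,\dots,\mu_L$ are bounded for fixed $n$, and converge almost everywhere when $(X,\xi)$ converges. So Lemma \ref{lem:lin} and $W^{2,q}$ estimates show that $T$ is continuous and has relatively compact image. Define
\[
\Psi_i(X,\xi)=4\Big(\nabla E_i^*(0)-\nabla E_i(0)-\frac{R_i}{2\pi b_i}\int g_i\nabla V_i\Big).
\]
By \eqref{eq:proj} and \eqref{eq:force}, $\Psi=\overline F+O(|b-b^0|)+o(1)$. For small $\eta'$ and large $n$, this gives $|\Psi-\overline F|<|F|$ on $\{|\xi|=\theta\}$.

Let $\Pi$ be a continuous retraction onto the closed convex set $\mathcal X$. The homotopy
\[
(X,\xi)\mapsto\big(X-sT(\Pi X,\xi),\ s\Psi(\Pi X,\xi)+(1-s)\overline{F(\xi)}\big),\qquad0\le s\le1,
\]
has no zero on the boundary of the product of a large ball with $\{|\xi|<\theta\}$. At $s=0$ its Leray--Schauder degree is $(-1)^L\deg F$, which is not zero because $F$ is holomorphic. Thus there is $(X,\xi)$ with $X=X^*\in\mathcal X$ and $\Psi=0$.

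\step{Step 6. Conclusion.} At this point $E=E^*$, so $\int g_i\nabla V_i=0$. As $\phi=\phi^*$, Lemma \ref{lem:lin} gives
\[
-\Delta(V_i+\phi_i)=1_{\{|y|<R_i\}}h_if(W_i)\quad\text{in }\C.
\]
So $V_i+\phi_i+\int\log|z-z'|\,d\mu_i(z')$ is an entire harmonic function of at most logarithmic growth, and hence is constant. Since $v=v^*$ and $E_i=E_i^*$, the difference $v-W_i$ is constant on $B_i$. It vanishes because $e_i=0$.

Therefore $\mu_0+\dots+\mu_L=\frac\lambda{2\pi}f(v)\,dA$ on all of $M$. This measure has mass $2\bar N$ because $e_0=0$. The definition of $v$, with $\psi=\Gamma_d\mu_0$, now shows that $v$ solves \eqref{eq:main}.

Finally $b=b^*\to b^0$. Hence $F(\xi)\to0$, and so $\xi\to0$. Around $(x_i^\xi,\e)$ the solution converges to $V_{b_i^0}$. We have $v\le-c_0$, so $\int\lambda e^v\le C$, and \eqref{eq:c} follows from Jensen's inequality. The $L$ bubbles exhaust the mass $2\bar N$. Hence there are no others, and $c=0$ by Lemma \ref{lem:charge}.
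\end{proof}

We can now prove the main results.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
Parts (1) and (2) are contained in Proposition \ref{prop:energy}. Part (4) is Proposition \ref{prop:balance} for the parent $A$ of $\{x_i\}$, since $r_A\asymp\rho_n$.

For (3), let $\sx=(x,r)$ with $\e\le r\le1$. Choose $x'$ with $|x'-x|\le r$ and $\dist(x',\Sigma)\ge c_0r$. Then $|x'-w|\asymp|x-w|+r$ for all $w\in\Sigma$, and part (2) gives
\[
u(x')+2\log r=\bar v+\big(\mathcal H(\sx)+o(1)\big)\log(1/\e).
\]
The left side is bounded above by \eqref{eq:select}, and it is bounded below if $\sx$ is a bubble. So every bubble maximizes $\mathcal H$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
\emph{Part (1).} If $N=0$, Proposition \ref{prop:balance} and \eqref{eq:unique} show that there is exactly one bubble at $p$, and its mass is at least $4$.

Let $N>0$, let $P$ be the group of vortices tending to $p$, and let $p_1\in P$. Since $\diam P=O(\e)$, the set $P$ is a minimal cluster. Every singular bubble at $p$ can be centred at $p_1$, and it sees all of $P$ at finite distance after rescaling. By Lemma \ref{lem:charge}, its total charge $\sum q_z-b$ is less than $-2$. At larger scales only negative charge is added. Hence:

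\smallskip
$(*)$ \emph{If $(p_1,r)$ is a bubble and $r\ll r'\to0$, then $q_0<-2$ for the disc $(p_1,r')$.}
\smallskip

\noindent In particular there is at most one singular bubble at $p$.

\step{Case 1. $P$ is a maximal cluster.} Then there is no regular bubble at $p$, so there is exactly one bubble and it is singular. Proposition \ref{prop:energy} gives $\sum q_z=2N$, and therefore $b>2N+2$. If $d_n=o(\e)$, then $Z=\{0\}$, and \eqref{eq:poh} gives $b\ge4N+4$.

\step{Case 2. $P$ has a parent $A$.} By Proposition \ref{prop:balance}, the other children of $A$ are single points $x_1,\dots,x_L$ with a common mass $b$. After rescaling to $(p_1,r_A)$, their limits satisfy
\begin{equation}\label{eq:poly}
\frac{q_0}{z_i}=\sum_{l\ne i}\frac b{z_i-z_l}.
\end{equation}
Multiplying by $z_i$ and adding gives $q_0=(L-1)b/2\ge0$. By $(*)$ there is no singular bubble of radius $o(r_A)$, so $q_0=2N$. Hence $L\ge2$ and $b=4N/(L-1)$, which implies \eqref{eq:quad}.

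Let $Q(y)=\prod(y-z_i)$. By \eqref{eq:poly}, the polynomial $yQ''-(L-1)Q'$ vanishes at the $L$ points $z_i$. Its degree is less than $L$, so it is zero. Thus $Q=y^L-\mathrm{const}$, and the $z_i$ form a regular polygon.

There is no bubble at the scale $r_A$ itself, by Proposition \ref{prop:balance}. The total charge at this scale is $2N-Lb=-2N-b<-2$, so there is no singular bubble of larger radius. If $A$ had a parent, the computation after \eqref{eq:poly} would give $A$ a nonnegative charge, which is impossible. So we have found all bubbles at $p$.

\medskip
In all cases $2N-\alpha(p)<-2$, and Lemma \ref{lem:charge} gives $c=0$.

\medskip
\emph{Part (2).} We have $K\ge2$, since the rescaled group has diameter $1$. Lemma \ref{lem:st} with $\nu_k=4\hat N_k/b$ gives an isolated solution of \eqref{eq:st}. We apply Proposition \ref{prop:glue} in case (b), with $d=d_n$, $x_i=p_1+dz_i$ and $b_i^0=b$.

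Here $\rho_i\asymp d$ and $\tau(x_i,w)=0$ for $w\ne x_i$, so (H1) holds. We have $H(x_i,t)=2+(b-2)t$ and $H(p_j,t)\le2$, so (H2) holds with $\beta=b$. Up to positive factors and an affine change of variables, $F=0$ is the system \eqref{eq:st}. This gives (H3).
\end{proof}

\begin{rem}\label{rem:sharp}
The bound $2N+2$ in Theorem \ref{thm:B}(1) cannot be improved when $N\ge1$. Let $N+1<\bar N<2N+2$, and let two vortices of multiplicity $N/2$ tend to $p$ at mutual distance $d_n=k\e_n$. For some fixed $k$ and infinitely many $n$, there is a solution with $\lambda_ne^{\bar v_n}\le1$ and $\mu_n(B_{2d_n}(p_{1,n}))\ge\bar N$. Otherwise, letting $k=k(n)\to\infty$ slowly would contradict part (2) with $L=1$.

For these solutions $0<\alpha(p)\le2\bar N<4N+4$, which excludes alternative (ii). So there is one singular bubble, with mass in $(2N+2,2\bar N]$. Now let $\bar N\downarrow N+1$.
\end{rem}

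\begin{proof}[\textbf{Proof of Theorem \ref{thm:C}}]
Assume first that all $b_i>4$. Let $2k_i$ be the largest even integer less than $b_i$, and put $t_i=(b_i-4)/(2k_i)$. Then $k_i\ge2$, $0<t_i<1$ and $\sum k_i<\bar N$.

Choose $x_i\to\bar x_i$ with mutual distances at least $1/\log\lambda_n$. Place simple vortices at the points $x_i+\e^{t_i}\omega$ with $\omega^{k_i}=1$. Fix the remaining $\bar N-\sum k_i$ simple vortices at distinct points other than the $\bar x_i$.

We apply Proposition \ref{prop:glue} in case (a), with $b^0=b$. Since $\rho_i/\e^{t_i}\to1$, (H1) holds. We have
\[
F_i(\xi)=\frac{2k_i\xi_i^{k_i-1}}{\xi_i^{k_i}-1},
\]
so (H3) holds. The function
\[
H(x_i,t)=b_it-2k_i\min\{t,t_i\}+2-2t
\]
is convex in $t$, with value $2$ at $t=0$ and value $4$ at $t=1$. If $w$ is a vortex of the $i$-th group, then $H(w,t)$ agrees with $H(x_i,t)$ for $t\le t_i$ and decreases afterwards. For the remaining vortices $H\le2$. Thus (H2) holds with $\beta=4$, and the proposition gives the required solutions.

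In the general case some $b_i$ exceeds $4$. So $b$ is a limit of lists $b^{(k)}$ with the same sum and with all entries greater than $4$. As the mass tends to $4$, the number $s=V(0)$ tends to $-\infty$ for the radial solution $V$, and
\[
V(e^{-s/2}y)-s\to-2\log(1+|y|^2/8)\quad\text{in }C^2_{loc}(\C).
\]
This limit has mass $4$.

Take the solutions constructed for $b^{(k)}$, with $k=k(n)\to\infty$ sufficiently slowly. They have $c=0$, and they have $L$ inequivalent regular bubbles at $\bar x_1,\dots,\bar x_L$ with masses $b_1,\dots,b_L$. The radius is $\e$ when $b_i>4$, and $\e e^{-s/2}$ when $b_i=4$. These bubbles exhaust the total mass, so by Theorem \ref{thm:A} there are no others.
\end{proof}

\end{document}
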